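\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\bw}{\bigwedge\nolimits}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
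\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}

\title{Extra Syzygies of $k$-gonal Canonical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-th linear syzygies of a general $5$-gonal canonical curve of genus $g$ all come from the scroll of the pencil if and only if $15p\geq 8g-13$. For gonality $k\geq 9$ and odd genus, the middle syzygies of a general $k$-gonal curve all come from the scroll if and only if $g\leq 2k+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^{g-1}$ be a complex canonical curve of gonality $k\leq\frac{g+1}2$. The divisors of a pencil of degree $k$ span the fibres of a rational normal scroll $X$ of degree $f=g-k+1$. Every linear syzygy of $X$ is one of $C$, and we call
$$
e_p(C):=\beta_{p,p+1}(C)-\beta_{p,p+1}(X)=\beta_{p,p+1}(C)-p\binom f{p+1}\qquad(p\geq1)
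$$
the number of \emph{extra syzygies}. This article is about the range in which it vanishes.

Put $n=\lceil\frac{g-1}2\rceil$. For a general $k$-gonal curve it was once expected that $e_p(C)=0$ for all $p\geq n$. This holds for $g=2k-1$ by Hirschowitz--Ramanan and Voisin (see \cite{HR} and \cite{Vo}), and Farkas and Kemeny \cite{FK} proved $e_{g-k}(C)=0$ in every genus. Bopp \cite{Bo} disproved the expectation for $k=5$. He showed that $e_{n+c}(C)>0$ for odd $g\geq30c+13$ and even $g\geq30c+28$. In the other direction, Schreyer's mapping cone \cite{Sch} gives $e_p(C)=0$ for $k=5$ from about $p=3g/5$ on. We close the gap between these two ranges.

\begin{thmA}
Let $C$ be a general $5$-gonal canonical curve of genus $g\geq9$ and let $p\geq 1$. Then
$$\beta_{p,p+1}(C)>\beta_{p,p+1}(X)\quad\Longleftrightarrow\quad p\leq\frac{8g-14}{15}.$$
\end{thmA}

Thus Bopp's bounds are optimal for every $c$. Our second result carries his theorem over to higher gonality, again with the optimal bound for odd genus.

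\begin{thmB}
Let $C$ be a general $k$-gonal canonical curve of genus $g\geq2k-1$.
\begin{enumerate}[i)]
\item If $k\geq9$ and $g$ is odd, then $\beta_{n,n+1}(C)>\beta_{n,n+1}(X)$ if and only if $g\geq2k+3$.
\item For $k\geq9$ there is an $\varepsilon_k>0$ such that $e_p(C)>0$ for all $p\leq(\frac12+\varepsilon_k)g$, if $g\gg0$.
\item For every $k\geq3$ we have $e_p(C)=0$ if $p\geq2g/3$, and $e_n(C)=0$ if $g=2k+1$.
\end{enumerate}
\end{thmB}

By semicontinuity, the non-vanishing statements hold for all $k$-gonal curves. So for $k=5$ or $k\geq9$, and odd $g\geq 2k-1$, Bopp's locus $\mathcal K_{g,k}=\{e_n>0\}$ is the whole Hurwitz scheme exactly when $g\geq2k+3$. We do not settle the gonalities $6$, $7$, $8$, and we do not compute the non-zero numbers $e_p(C)$ with $p\geq n$.

In Section \ref{scrolls} we write the extra syzygies as sections of a vector bundle on $\PP^1$. Section \ref{laumon} contains vanishing theorems on a space of flags of sheaves on $\PP^1$. We combine them with a Koszul complex in Section \ref{main} to prove Theorem A. The last section, which only uses Section \ref{scrolls}, contains the proof of Theorem B.

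\section{Scrolls and Extra Syzygies}\label{scrolls}

We first recall the resolution of $C$ on its scroll. Let $k\geq4$ and let $\pi:\PP(\cE)\to\PP^1$ be the projective bundle of $X$, so that $\cE$ has rank $k-1$ and degree $f$.

\begin{theorem}[\cite{Sch}, \cite{CE}, \cite{Cas}, \cite{BH}]\label{relative}
The curve $C\subset\PP(\cE)$ has a self-dual resolution
$$
0\to\pi^*\OO(f-2)(-k)\to\pi^*N_{k-3}(-k+2)\to\dots\to\pi^*N_1(-2)\to\OO_{\PP(\cE)}\to\OO_C\to0
$$
which restricts to the minimal free resolution on every fibre. The bundle $N_i$ has rank $\beta_i=\frac{i(k-2-i)}{k-1}\binom k{i+1}$ and slope $(i+1)(f-2)/k$. For $k=5$ we have $N_1=N_2^*(f-2)$, the middle map is a skew form $\Psi:\bw^2N_2\to\cE(f-2)$, and its Pfaffians define $C$.
\end{theorem}

\begin{remark}\label{balanced}
A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most $1$. For a general $k$-gonal curve $\cE$ is balanced \cite{Bal}, and for $k=5$ so is $N_2$ (see \cite{DP} or \cite[Proposition 1.11]{Pa}).
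\end{remark}

\begin{definition}
Put $\cJ_q=\pi_*\mathscr I_{C/\PP(\cE)}(q)$ and $F_m=H^0(\cE(-m))$. For $m\geq0$ such that $\cE(-m)$ is globally generated, let $\cW_{p,m}$ be the kernel of the Koszul map
$$\bw^{p-1}F_m\otimes\cJ_2\longrightarrow\bw^{p-2}F_m\otimes\cJ_3(-m).$$
\end{definition}

\begin{lemma}\label{W}
We have $e_p(C)=h^0(\cW_{p,0})\geq h^0(\cW_{p,m})$, and $e_{p+1}(C)>0$ implies $e_p(C)>0$. The bundle $\cW_{p,m}$ has a filtration with quotients
$$\bw^{p-i}F_{m+1}\otimes N_i\bigl(i-p-(i-1)m\bigr),\qquad1\leq i\leq k-3.$$
\end{lemma}

\begin{proof}
The module $J=I_C/I_X=\bigoplus H^0(\cJ_q)$ starts in degree $2$, and $I_X$ has a linear resolution. Hence $e_p(C)$ is the dimension of $\Tor_{p-1}(J,\CC)_{p+1}=H^0(\cW_{p,0})$. Multiplication with a binary form of degree $m$ embeds $F_m$ into $F_0$ and $\cW_{p,m}$ into $\cW_{p,0}$. A non-zero section of $\cW_{p+1,0}$ has a non-zero contraction with some element of $F_0^*$, which is a section of $\cW_{p,0}$.

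The filtration is induced by
\begin{equation}\label{evaluation}
0\to F_{m+1}\otimes\OO(-1)\to F_m\otimes\OO\to\cE(-m)\to0.
\end{equation}
Indeed, this sequence splits locally and its first term acts trivially on $\cJ_2$. The kernel of $\bw^{i-1}\cE\otimes\cJ_2\to\bw^{i-2}\cE\otimes\cJ_3$ is $N_i$ for $1\leq i\leq k-3$ and zero otherwise.
\end{proof}

\begin{notation}\label{zeta}
We write $P_d$ for the space of polynomials of degree at most $d$ and $\bP(U)$ for the space of lines in $U$. Let $\varpi:\PP^1\to\PP^1$ be the map $z\mapsto t=z^k$. The balanced bundles of rank $k$ are the bundles $\varpi_*\OO(d)$. For a primitive $k$-th root of unity $\zeta$, the formula
$$\Psi_\zeta(x,y)=\bigl(x(z)y(\zeta z)-x(\zeta z)y(z)\bigr)/z$$
defines a map $\bw^2\varpi_*\OO(d)\to\varpi_*\OO(2d-2)$. We have $\Psi_\zeta(x,y)=0$ if and only if $x$ and $y$ are linearly dependent over $\CC(t)$.
\end{notation}

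\section{Line Bundles on Laumon Spaces}\label{laumon}

The goal of this section is Proposition \ref{vanishing}. Let $B$ be a balanced bundle of rank $k\geq5$ on $\PP^1$ whose largest summand has degree $\rho\geq0$, and let $\delta\geq0$. We put
$$U=H^0(B),\qquad U'=H^0(B(\delta)),\qquad u=\dim U,\qquad v=\dim U'-\delta-1.$$

\begin{definition}
The \emph{Laumon space} $Q=Q(B,\delta)$ is the projective scheme of flags of subsheaves $L\subset S\subset B$, where $L\cong\OO$ and $S$ has rank $2$ and degree $-\delta$. A generator $x$ of $L$ defines a map $\mu:Q\to\bP(U)$. We define divisor classes $H$ and $M$ by $L=\OO(-H)\boxtimes\OO$ and $\det S=\OO(-M)\boxtimes\OO(-\delta)$ on $Q\times\PP^1$.
\end{definition}

The map $\mathscr End(B)\to\mathscr Hom(S,B)$ is generically onto, so $H^1(\mathscr Hom(S,B))=0$. Thus $Q$ is open in a vector bundle over an open part of the stack of pairs $L\subset S$. That stack is smooth and irreducible, since it parametrizes extensions of rank one coherent sheaves by $\OO$. Hence $Q$ is smooth and irreducible, or empty if $v=0$. The fibre of $\mu$ over a nowhere vanishing $x$ is $\bP(U'/xP_\delta)=\PP^{v-1}$, so $\dim Q=u+v-2$. The class $M$ is globally generated and restricts to the hyperplane class on this fibre.

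We call a line bundle $\mathscr L$ on a variety over $\bP(U)$ \emph{regular} if $H^i(\mathscr L(-aH))=0$ whenever $i\geq\max(1,a)$.

\begin{proposition}\label{regular}
If $-v<s<0$, then $R\mu_*\OO(sM)=0$. If $s\geq0$, then $\OO(sM)$ is regular.
\end{proposition}

\begin{proof}
For $0<l<v$ the sheaves $R^i\mu_*\omega_Q(lM)$ vanish generically. They are torsion free by Koll\'ar's theorem \cite[Theorem 2.1]{Ko}, applied to a cyclic cover. So they vanish, and duality gives the first claim. We prove the second claim for all $B$ by induction on $\delta$. Write $B=\varpi_*\OO(u-1)$.

\emph{The case $\delta=0$.} We use a toric degeneration similar to the one in \cite{SS}. Let $x=\sum x_\alpha z^\alpha$ and $y=\sum y_\gamma z^\gamma$ be generic elements of $U=P_{u-1}$. The basis vectors of $H^0(\bw^lB)$ are indexed by $l$ distinct residues modulo $k$ together with a total degree in $z$. The coefficients of $x\wedge y\in H^0(\bw^2B)$ are
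$$
p_{\alpha\gamma}=\sum_{m\in\mathbb Z}(x_{\alpha+mk}y_{\gamma-mk}-x_{\gamma+mk}y_{\alpha-mk}),\qquad0\leq\alpha<\gamma<u,\quad\gamma-\alpha<k,
$$
where variables with index out of range are zero. The $x_\alpha$ and $p_{\alpha\gamma}$ generate the bigraded coordinate ring $R$ of a birational image $W\subset\bP(U)\times\bP(H^0(\bw^2B))$ of $Q$.

Give $x_\alpha$ the weight $(\alpha+k/2)^2$ and $y_\gamma$ the weight $\gamma^2$. The term of lowest weight in $p_{\alpha\gamma}$ is $x_\alpha y_\gamma$. More generally, consider the monomials of given positive degrees in $x$ and $y$ whose indices have a given sum and a given set of distinct residues. One of lowest weight satisfies $0<\gamma-\alpha<k$ for all its factors $x_\alpha,y_\gamma$, since otherwise we could improve the pair $x_\alpha y_\gamma$. Only one monomial has this property, because its indices lie in an interval of length less than $k$.

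The ring $R^0=\CC[x_\alpha,\ x_\alpha y_\gamma:0<\gamma-\alpha<k]$ is the edge ring of a bipartite graph, with one additional $y$-vertex joined to all $x_\alpha$. Hence it is normal \cite{SVV}. The neighbours of each $y$-vertex form an interval, so every cycle of length at least $6$ has a chord. Therefore the relations of $R^0$ are generated by the $4$-cycles \cite{OH}. By the previous paragraph, the relation of a $4$-cycle is the part of lowest weight of a coefficient of $x\wedge(x\wedge y)=0$ or of $(x\wedge y)\wedge(x\wedge y)=0$. Thus $R^0$ is the initial algebra of $R$. By \cite{CHV}, $W$ has rational singularities and degenerates flatly to the toric variety $W^0$ of $R^0$.

It is now enough to see that $\OO_{W^0}(0,s)$ is regular. This bundle is globally generated, so it has no higher direct images on $\bP(U)$. By normality its direct image is the sheaf of the $\CC[x]$-module $\bigoplus_dR^0_{d,s}$. This module is a direct sum of modules $I(s)$, where $I$ is a product of $s$ ideals generated by variables. Such products have linear resolutions by \cite{CH}.

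\emph{The case $\delta\geq1$.} Let $B_\alpha\subset B$ be the subsheaf of sections divisible by $z^\alpha$. It is balanced, and $B_{\alpha+k}=tB_\alpha$ consists of the sections of $B_\alpha$ vanishing at $t=0$. For $0\leq\alpha\leq\gamma\leq\alpha+k$ let $Q_{\alpha\gamma}$ parametrize the points of $Q$ with $S\subset B_\alpha$, together with a sheaf $tS\subsetneq S'\subsetneq S$ contained in $B_\gamma$.

Choose compatible splittings $B_\alpha=\bigoplus\OO(b_i)$ and $B_\gamma=\bigoplus\OO(b'_i)$. The sheaf of endomorphisms of $B_\alpha$ preserving $B_\gamma$ has summands of degrees $\min(b_i-b_j,b'_i-b'_j)\geq-1$. As for $Q$, it follows that $Q_{\alpha\gamma}$ is empty, or smooth and irreducible. In the second case it is birational to the projective bundle over $\bP(H^0(B_\alpha))$ with fibres $\bP(H^0(B_\gamma(\delta))/txP_{\delta-1})$. So $\dim Q_{\alpha\gamma}=\dim Q+1-\alpha-\gamma$. Moreover $R\mu_*\OO_{Q_{\alpha\gamma}}=\OO_{\bP(H^0(B_\alpha))}$, which shows that $\OO_{Q_{\alpha\gamma}}$ is regular.

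We show by induction on $s\geq0$ that $sM$ is regular on all $Q_{\alpha\gamma}$. Let $\ell$ be the class of $(S'/tS)^*$. For $\gamma<\alpha+k$ the map $S'/tS\to B_\gamma/B_{\gamma+1}$ vanishes along $Q_{\alpha,\gamma+1}$. For $\alpha<\gamma$ the map $S/S'\to B_\alpha/B_{\alpha+1}$ vanishes along $Q_{\alpha+1,\gamma}$. This gives exact sequences
\begin{gather*}
0\to\OO_{Q_{\alpha\gamma}}(sM-\ell)\to\OO_{Q_{\alpha\gamma}}(sM)\to\OO_{Q_{\alpha,\gamma+1}}(sM)\to0,\\
0\to\OO_{Q_{\alpha\gamma}}((s-1)M)\to\OO_{Q_{\alpha\gamma}}(sM-\ell)\to\OO_{Q_{\alpha+1,\gamma}}(sM-\ell)\to0.
\end{gather*}
The space $Q_{\gamma\gamma}$ is a $\PP^1$-bundle over $Q(B_\gamma,\delta)$, and $sM-\ell$ has degree $-1$ on its fibres. So the second sequence shows that $sM-\ell$ is regular on all $Q_{\alpha\gamma}$. Passing from $S$ to $t^{-1}S'$ defines a birational morphism $Q_{\alpha,\alpha+k}\to Q(B_\alpha,\delta-1)$ compatible with $H$ and $M$. Hence $sM$ is regular on $Q_{\alpha,\alpha+k}$, and by the first sequence on all $Q_{\alpha\gamma}$. The case $Q_{00}$ gives the claim for $Q$.
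\end{proof}

The summands of $S$ have degrees between $-\delta-\rho$ and $\rho$. So $\cS=\pr_*S(\delta+\rho-1)$ is a vector bundle, where $\pr:Q\times\PP^1\to Q$ is the projection.

\begin{lemma}\label{wedge}
If $s\geq\max(0,a)$ and $i\geq\max(1,a)$, then $H^i(Q,\bw^\nu\cS^*\otimes\OO(sM-aH))=0$ for all $\nu\geq0$.
\end{lemma}

\begin{proof}
The bundle $\widehat B=B\oplus\OO(\rho-1)^\nu$ is balanced. On $\widehat Q=Q(\widehat B,\delta)$ consider $\mathscr L=\OO((s+\nu)M-aH)$. Then $H^i(\widehat Q,\mathscr L)=0$ by Proposition \ref{regular}. Let $\CC^*$ scale the new summands, so that linear functions on them have weight $1$.

The open Bia\l ynicki-Birula stratum $Q^\circ\subset\widehat Q$ is the locus where $S\to B$ is injective. It is the total space of the bundle $\cS(M)^{\oplus\nu}$ over $Q$. So the group in question is a summand of the weight $\nu$ part of $H^i(Q^\circ,\mathscr L)$.

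On any other component of the fixed locus, $\OO(M)$ has weight $1$ or $2$ and $\OO(H)$ has weight $0$ or $1$. Hence $\mathscr L$ has weight at least $\nu$ there. Let $Y$ be the corresponding stratum and $N$ its normal bundle. The local cohomology of $\mathscr L$ along $Y$ is filtered by subquotients of the groups $H^*(Y,\mathscr L\otimes\det N\otimes\Sym^lN)$ (compare \cite[Section 2]{Te}). Functions on the fibres of $Y$ over its fixed locus have non-negative weights, and $N\neq0$ has positive weights. So only weights greater than $\nu$ occur. Therefore $H^i(Q^\circ,\mathscr L)$ and $H^i(\widehat Q,\mathscr L)$ agree in weight $\nu$.
\end{proof}

Next we describe the divisor $\Delta\subset Q$ on which $L\to S$ has a zero. For $0\leq r\leq\rho$, the space $Q_r=Q(B(-r),\delta+2r)$ parametrizes flags $\OO(r)\xrightarrow{x'}S\subset B$. We mark its data by an index $r$. Thus
$$u_r=u-kr,\qquad v_r=v+(k-2)r,\qquad\rho_r=\rho-r.$$
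Multiplying $x'$ with an element of $P_r$ gives a finite map $\iota_r:\PP^r\times Q_r\to Q$. We have $\iota_r^*H=h+H_r$, where $h$ is the hyperplane class of $\PP^r$.

Let $\Pi\to\bP(U)$ be the bundle of lines in the rank $v$ bundle
$$\cU=(U'\otimes\OO)/(P_\delta\otimes\OO(-1)).$$
Its points are classes of pairs $(x,y)\in U\times U'$, and $\OO(a,b)$ denotes the line bundle of degree $a$ in $x$ and $b$ in $y$. With $\OO(r)$ in place of $B$, the same construction gives a $\PP^{r-1}$-bundle $\Pi_r\to\PP^r$.

Let $\Gamma\subset Q\times_{\bP(U)}\Pi$ be the subscheme on which $y$ is a section of $S(\delta)$. Over the nowhere vanishing $x$ it is isomorphic to both $Q$ and $\Pi$. The element $x\wedge y\in H^0(\det S\otimes\OO(\delta))$ defines a section $\lambda$ of $\OO_\Gamma(1,1)(-M)$, whose zero scheme we call $\Lambda$. For $r\geq1$, taking $x$ and $y$ to be multiples of $x'$ gives a finite map $\kappa_r:\Pi_r\times Q_r\to\Lambda$.

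\begin{lemma}\label{boundary}
\begin{enumerate}[i)]
\item $\OO_Q$ has a filtration with quotients $\iota_{r*}\OO(-\Delta_r)$, $0\leq r\leq\rho$.
\item The section $\lambda$ is a non-zero divisor, and $\OO_\Lambda$ has a filtration with quotients $\kappa_{r*}\OO(-\Delta_r)$, $1\leq r\leq\rho$.
\item $\det R\pr_*(S/L)(\delta+b-1)=\OO(b(H-M)-\Delta)$ for all $b$, and
$$\iota_r^*\Delta=\Delta_r+r(2H_r-M)-\delta h.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset Q\times\PP^1$ be the zero scheme of $L\to S$. Fix a point of $Q$ over which $Z$ has length $e$. By Weierstrass preparation, $Z$ is defined over an analytic neighbourhood by a monic polynomial $D(t)$ of degree $e$ and a polynomial $\xi(t)$ of degree less than $e$. The fibre of the map $(D,\xi)$ to $\CC^{2e}$ through our point is locally $Q_e$. This is smooth of codimension $2e$, so the map is a submersion. In particular $Z$ has codimension $2$, the divisor $\Delta$ is defined by the resultant $\Res(D,\xi)$, and there is an exact sequence
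$$0\to(S/L)(\delta)\to\OO(H-M)\boxtimes\OO\to\OO_Z(H-M)\to0.$$
This gives the first formula in iii). The second follows by applying the first one to $0\to L_r/L\to S/L\to S/L_r\to0$, where $L_r=\OO(-H_r)\boxtimes\OO(r)$.

The sequence also shows that $R\pr_*(S/L)(\delta)$ is locally the complex
$$\OO[t]/(D)\oplus\OO\longrightarrow\OO[t]/(D),\qquad(\eta,\lambda)\mapsto\xi\eta-\lambda.$$
So $\Gamma$ is locally $\{[\eta:\lambda]\mid\xi\eta\equiv\lambda\bmod D\}$. A model of this kind is used in \cite{Schi}. Consider the ring $A=\CC[D,\xi,\eta]/(\xi\eta\bmod D)$, generated by the $3e$ coefficients. Its spectrum is covered by the finite images of the spectra of the polynomial rings $A_r=\CC[D_1,D_2,\xi',\eta']$, $0\leq r\leq e$, where $D_1,D_2$ are monic and
$$D=D_1D_2,\qquad\xi=D_1\xi',\qquad\eta=D_2\eta',\qquad\deg D_1=r.$$
These are the local models of the maps $\kappa_r$, and $\Delta_r$ is given by $\Res(D_2,\xi')$. Each $A_r$ has dimension $2e$. So $A$ is a complete intersection and $\lambda$ is a non-zero divisor on $\Gamma$. The ring $A$ is reduced where $D$ has distinct roots, hence everywhere.

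Let $J_r\subset A$ be the ideal of the union of the components with index greater than $r$. A point of the $r$-th component with $\Res(D_2,\xi')=0$ lies on the next one. So
\begin{equation}\label{inclusion}
J_r/J_{r-1}\subset\Res(D_2,\xi')\,A_r.
\end{equation}
Grade the rings so that $t$ has degree $1$ and $D,\xi,\eta$ are homogeneous of degree $e$. Put $(q)_e=(1-q)\cdots(1-q^e)$. The Hilbert series of $A$, and the sum of the Hilbert series of the right hand sides of \eqref{inclusion}, are the two sides of the $q$-Vandermonde identity
$$\frac{(q)_{2e}}{(q)_e^4}=\sum_{r=0}^e\frac{q^{(e-r)^2}}{(q)_r^2(q)_{e-r}^2}.$$
Hence \eqref{inclusion} is an equality. The $J_r$ are ideals of globally defined reduced subschemes, so we obtain ii). The part of degree $0$ in $\eta$ gives i).
\end{proof}

\begin{proposition}\label{vanishing}
Let $s>-v$. Then $H^i(Q,\OO(\Delta+sM-aH))=0$ if $s<0$, and also if
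$$i>\rho,\qquad a\leq2\rho,\qquad s+i\geq2a.$$
\end{proposition}

\begin{proof}
By Lemma \ref{boundary}, the line bundle is filtered by the direct images of
$$\OO_{\PP^r}(-\delta-a)\boxtimes\OO_{Q_r}\bigl((s-r)M-(a-2r)H_r\bigr),\qquad0\leq r\leq\rho.$$
Since $s-r>-v_r$, Proposition \ref{regular} settles the case $s<0$. It also settles the case $i>\rho$, $i\geq a$, because then $i-r\geq\max(1,a-2r)$.

It remains to treat $\rho<i<a\leq2\rho$, and here $s\geq a$. The bundle $\mathscr V=(\pr_*(S/L)(\delta+\rho-1))^*$ has rank $\rho$ and determinant $\OO(\Delta+\rho(M-H))$. It is the kernel of a surjection $\cS^*\to\OO(H)^{\delta+\rho}$. So $\bw^\rho\mathscr V$ has a right resolution whose $l$-th term, $0\leq l\leq\rho$, is a sum of copies of $\bw^{\rho-l}\cS^*\otimes\OO(lH)$. We therefore need
$$H^{i-l}\bigl(Q,\bw^{\rho-l}\cS^*\otimes\OO((s-\rho)M-(a-\rho-l)H)\bigr)=0.$$
This follows from Lemma \ref{wedge}, since $s\geq a>\rho$ and $i>\rho\geq a-\rho$.
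\end{proof}

\section{Proof of the Main Theorem}\label{main}

We first prove a statement of multilinear algebra and then apply it to a general $5$-gonal curve. We keep the notation of Section \ref{laumon}, with $k=5$. As in the work of Green \cite{Gr} and Voisin \cite{Vo}, the map in question is detected by a Koszul complex on a space of sections.

\begin{theorem}\label{injective}
Let $\Psi:H^0(\bw^2B\otimes\OO(\delta))\to F$ be a linear map which is non-zero on the line $H^0(\det S\otimes\OO(\delta))$ for every rank $2$ subsheaf $S\subset B$ of degree $-\delta$. Suppose that $\rho\leq\delta$ and $j:=u+3\delta-2\geq0$. Then the following map is injective:
$$\psi:\bw^jF\otimes U\to\bw^{j+1}F\otimes U'^*,\qquad\psi(\omega\otimes x)(y)=\omega\wedge\Psi(x\wedge y).$$
\end{theorem}

\begin{proof}
\emph{Step 1.} Consider the Koszul complex $K$ on $\Pi$ of the section $\Psi(x\wedge y)$ of $F\otimes\OO(1,1)$, twisted so that
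$$K^{-l}=\bw^lF^*\otimes\OO(j-\delta-l,-\delta-1-l).$$
Since $v=j+\delta+1$, the terms with $l<j$ have no cohomology. Since $\det\cU=\OO(\delta+1)$, the only direct image of $K^{-j-s}$ on $\bP(U)$ is $\bw^{j+s}F^*\otimes(\Sym^s\cU)(1-s)$, in degree $v-1$. In the hypercohomology spectral sequence we thus have $E_2^{-j,v-1}=\operatorname{coker}\psi^*$. No later differential leaves this term. For $s\geq2$, the one that arrives comes from $H^{s-1}((\Sym^s\cU)(1-s))$, which vanishes because $\Sym^s\cU$ has a linear resolution. So it suffices to show that $\mathbb H^\delta(\Pi,K)=0$.

\emph{Step 2.} Let $\sigma:\Gamma\to\Pi$ be the projection, and let $\widetilde\Gamma$ be a desingularization of the component of $\Gamma$ birational to $\Pi$. The sections of $B$ with a zero have codimension at least $4$ in $\bP(U)$. Hence the pull-back to $Q$ of a local top form on $\bP(U)$ vanishes to order at least $3$ along $\Delta$. A local top form on $\Pi$ has such a form as a factor, so $K_{\widetilde\Gamma/\Pi}\geq2\Delta$ on $\widetilde\Gamma$. The derived direct image of $\OO(K_{\widetilde\Gamma/\Pi})$ is $\OO_\Pi$. Therefore $\OO_\Pi\to R\sigma_*\OO_\Gamma(2\Delta)$ splits, and it suffices to show that $\mathbb H^\delta(\Gamma,\sigma^*K(2\Delta))=0$.

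By assumption $\Psi$ defines a surjection $F^*\otimes\OO\to\OO(M)$ on $Q$ and on each $Q_r$. Let $\cK$ be its kernel. The differential of $\sigma^*K$ is $\lambda$ times the differential of the exact Koszul complex of this surjection. So the cohomology sheaf of $\sigma^*K$ in degree $-c$ is
$$\bw^c\cK\otimes\OO_\Lambda(j-\delta-c,-\delta-1-c).$$
By Lemma \ref{boundary}, its twist by $2\Delta$ is filtered by the sheaves $\kappa_{r*}(\mathscr A\boxtimes\mathscr B)$, $1\leq r\leq\rho$, where
$$\mathscr A=\OO_{\Pi_r}(u-2-c,-\delta-1-c),\qquad\mathscr B=\bw^c\cK\otimes\OO_{Q_r}(\Delta_r-2rM-aH_r)$$
and $a=2c-4r-u-\delta+3$.

\emph{Step 3.} Suppose that $H^b(\mathscr A)\neq0$ and $H^{b'}(\mathscr B)\neq0$ with $b+b'=\delta+c$. We derive a contradiction. The resolution
$$\dots\to\bw^{c+2}F^*\otimes\OO(-2M)\to\bw^{c+1}F^*\otimes\OO(-M)\to\bw^c\cK\to0$$
gives an $l\geq1$ with $H^{b'+l-1}(\OO(\Delta_r-(2r+l)M-aH_r))\neq0$. Then $2r+l\geq v_r$ by Proposition \ref{vanishing}, and $b'+l-1\leq\dim Q_r=u-5r+v_r-2$. Hence $b'\leq u-3r-1$.

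Since $b\leq\dim\Pi_r=2r-1$, we get $c<u$. The only direct image of $\mathscr A$ on $\PP^r$ is in degree $r-1$. It is a symmetric power of $(P_{r+\delta}\otimes\OO)/(P_\delta\otimes\OO(-1))$, twisted by $u+\delta-1-c\geq0$, so it has no higher cohomology. Thus $b=r-1$ and $c\leq u-2r-\delta-2$. Using $u\leq5\rho+5$ and $\rho\leq\delta$, we obtain
$$a\leq u-3\delta-1-8r\leq2\rho+4-8r\leq2\rho_r.$$

The resolution $0\to\bw^c\cK\to\bw^cF^*\otimes\OO\to\dots\to\OO(cM)\to0$ gives an $l$ with $0\leq l\leq c$ such that
$$H^i(\OO(\Delta_r+sM-aH_r))\neq0\quad\text{for }i=b'-l,\ s=l-2r.$$
Here $s>-v_r$ and $i\geq b'-c=\delta-r+1>\rho_r$. Moreover $u\geq5\rho+1$ gives
$$2(s+i)=a+u+3\delta-1-2r\geq a+8\rho-2r\geq4a.$$
This contradicts Proposition \ref{vanishing}.
\end{proof}

We now check the hypothesis on $\Psi$ for a suitable curve.

\begin{proposition}\label{general}
For $g\geq9$ there is a smooth $5$-gonal curve of genus $g$ such that $N_2$ is balanced and $\Psi(\bw^2S)\neq0$ for every rank $2$ subsheaf $S\subset N_2$ of degree $f-1$.
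\end{proposition}

\begin{proof}
Fix balanced bundles $\cE$ and $N_2$. By Remark \ref{balanced}, the Pfaffians of a general map $\bw^2N_2\to\cE(f-2)$ define a smooth $5$-gonal curve. The condition on $S$ is open because Quot schemes are projective. So we only need one map that satisfies it.

We have $N_2=\varpi_*\OO(3f-2)$. The bundle $\cE'=\varpi_*\OO(f+4)$ is balanced of rank $5$ and degree $f$, and $\Psi_\zeta:\bw^2N_2\to\cE'(f-2)$ is non-zero on every $\bw^2S$. The quotient $\cE''$ of $\cE'$ by a general section is a vector bundle. It is balanced, since $H^1(\mathscr Hom(\cE',\cE''))=0$ allows us to deform it freely. Hence $\cE''\cong\cE$. A non-zero map from $\bw^2S=\OO(f-1)$ cannot factor through the kernel $\OO(f-2)$ of $\cE'(f-2)\to\cE(f-2)$. So the composition is as required.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $N_2$ be balanced and put
$$j=p-2,\qquad\delta=2p-g+1,\qquad B=N_2(-j),\qquad F=F_1.$$
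Then $u:=\chi(B)=3g-5p-3$ and $j=u+3\delta-2$. The inequality $15p\geq8g-13$ is equivalent to $u\leq5\delta+5$, and it implies $\delta\geq0$. Lemma \ref{W} gives
$$0\to\bw^{j+1}F\otimes B^*(-\delta-2)\to\cW_{p,0}\to\bw^jF\otimes B\to0.$$
If $\delta<0$, then
$$e_p(C)\geq\chi(\cW_{p,0})=\frac{-\delta\,(4j+3-2\delta)}{f-j}\binom f{j+1}>0.$$

Let $\delta\geq0$. Then $\chi(B(\delta))=j+2\delta+2>0$, so $H^1(B(\delta))=0$. Hence $H^0(\cW_{p,0})$ is the kernel of the connecting map $\bw^jF\otimes U\to\bw^{j+1}F\otimes U'^*$. The extension above is induced by $N_2\subset\cE\otimes N_1$ and by the sequence \eqref{evaluation} for $m=0$, whose class is the identity in $H^1(\cE^*(-1))\otimes F=F^*\otimes F$. So the connecting map is $\psi$, up to sign. This is the comparison map studied in \cite{Bo}.

If $u>5\delta+5$, then $\rho>\delta$, and we use Bopp's decomposable elements. For a non-zero section $x$ of a summand $\OO(\rho)$, the space $\Psi(x\wedge U')$ has dimension at most $j+2\delta+2-(\rho+\delta+1)\leq j$. If $\omega$ is the determinant of a $j$-dimensional subspace of $F$ containing it, then $\psi(\omega\otimes x)=0$.

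If $u\leq5\delta+5$, then $U=0$ or $0\leq\rho\leq\delta$. By Theorem \ref{injective}, the curve of Proposition \ref{general} has $e_p(C)=0$. Semicontinuity gives the same for the general curve.
\end{proof}

\begin{corollary}
Let $C$ be a general $5$-gonal canonical curve of genus $g\geq9$. Then
$$
\beta_{p,p+1}(C)=\begin{cases}
p\binom{g-2}{p+1}-(g-1-p)\left(\binom{g-2}{p-2}-\binom{g-4}{p-4}\right)&\text{for }1\leq p<\frac{7g-1}{15},\\[1mm]
p\binom{g-4}{p+1}&\text{for }p>\frac{8g-14}{15}.
\end{cases}
$$
This determines the whole Betti table for $g\leq12$ and for even $g\leq26$.
\end{corollary}

\begin{proof}
The Hilbert function gives $\beta_{p,p+1}-\beta_{p-1,p+1}=p\binom{g-2}{p+1}-(g-1-p)\binom{g-2}{p-2}$, and duality gives $\beta_{p-1,p+1}=\beta_{g-1-p,g-p}$.
\end{proof}

\section{Curves of Higher Gonality}

Theorem B follows from the two propositions of this section and the known case $g=2k-1$. For odd genus $\cW_{n,0}$ has Euler characteristic zero, so we look for a subbundle with positive Euler characteristic. Lemma \ref{W} and Theorem \ref{relative} give
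\begin{equation}\label{chi}
e_p(C)\geq\chi(\cW_{p,m})=\sum_{i=1}^{k-3}\beta_i\binom{g-(m+1)(k-1)}{p-i}\left(\frac{(i+1)(g-1)}k-p-(i-1)m\right).
\end{equation}
For a general curve this holds whenever $0\leq m(k-1)\leq f$, since $\cE$ is balanced.

\begin{proposition}\label{lower}
Let $C$ be a general $k$-gonal curve with $k\geq9$. Then $e_n(C)>0$ for odd $g\geq2k+3$, and part ii) of Theorem B holds.
\end{proposition}

\begin{proof}
Write $g=2k+2d-1$ with $d\geq2$, and take $m=1$ and $p=n=d+k-1$. We have
$$\beta_i=k\binom{k-2}i-\binom k{i+1},\qquad\frac{i+1}k\beta_i=(k-2)\binom{k-3}{i-1}-\binom{k-2}{i-1}.$$
Outside $1\leq i\leq k-3$ the right hand sides vanish, except that the first is $-1$ for $i=-1$ and both are $-1$ for $i=k-1$. Vandermonde's identity now turns \eqref{chi} into
\begin{align*}
\chi(\cW_{n,1})={}&\binom{2d+k-1}d\frac{(k-10)d^2+(k^2-8k+4)d-k(k-1)}{(d+k)(2d+k-1)}\\
&+(d+1)\binom{2d+1}{d+1}-(d+k-3)\binom{2d+1}{d+k}.
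\end{align*}
The second line is positive, because $l\binom{2d+1}l$ is maximal for $l=d+1$. The first line is positive for $k\geq11$, $d\geq3$ and for $k=10$, $d\geq4$. The total is $98$ for $(k,d)=(10,3)$, and it is $(k-4)(k-7)/2$ for $d=2$. For $k=9$ the total is
$$
\binom{2d+1}d\frac{3d(d-1)(d^6+229d^5+4023d^4+22055d^3+40304d^2+66876d+11232)}{(d+2)(d+3)\cdots(d+9)}.
$$
This proves the first claim.

For the second claim let $m=\lfloor\xi g\rfloor$ and $p=\lfloor\eta g\rfloor$, with $\xi\geq 0$ and $(\xi,\eta)$ close to $(0,\frac12)$. As $g\to\infty$, the sum \eqref{chi} divided by $g\binom{g-(m+1)(k-1)}{p-1}$ tends to
$$\varphi(\xi,\eta)=\sum_{i=1}^{k-3}\beta_i\left(\frac\eta{1-(k-1)\xi-\eta}\right)^{i-1}\left(\frac{i+1}k-\eta-(i-1)\xi\right).$$
We have $\varphi(0,\frac12)=0$, since $\beta_i=\beta_{k-2-i}$. The formula for $\beta_i$ above gives $\sum\beta_i=(k-4)2^{k-2}+2$ and $\sum\beta_i(i+1-\frac k2)^2=k(k-6)2^{k-4}+\frac{k^2}2$. Hence
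$$\frac{\partial\varphi}{\partial\xi}\bigl(0,\tfrac12\bigr)=2^{k-3}(k-10)+k^2-2k+4,$$
which is positive for $k\geq9$. So $\varphi(\xi,\frac12+\varepsilon_k)>0$ for suitable $\xi,\varepsilon_k>0$. Smaller values of $p$ are covered by Lemma \ref{W}.
\end{proof}

For the upper bounds we replace the tangent lines of a rational normal curve, used in \cite{AFPRW}, by the secants joining $z$ and $\zeta z$. Roots of unity play a similar role for the degenerate K3 surfaces of Eisenbud and Schreyer \cite{ES}.

\begin{proposition}\label{upper}
Let $C$ be a general $k$-gonal curve with $k\geq3$ and $g\geq2k-1$. Then $e_p(C)=0$ if $3p\geq2g$, and also if $g=2k+1$ and $p=k$.
\end{proposition}

\begin{proof}
Let $T\subset\PP^1\times\PP^1$ be the union of the graphs of the identity and of $z\mapsto\zeta z$. Its projections $\tau_1,\tau_2$ are double covers with $\tau_{i*}\OO_T=\OO\oplus\OO(-2)$. The ruled surface $\widetilde Y=\PP(\tau_{1*}\tau_2^*\OO(g))$ contains $T$. Pinching $T$ along $\tau_2$ gives a surface $Y$ with a line bundle $\OO_Y(1)$ and exact sequences
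$$0\to\OO_Y(l)\to\OO_{\widetilde Y}(l)\to\OO_{\PP^1}(lg-2)\to0.$$
They show that $H^1(\OO_Y)=H^1(\OO_Y(1))=0$ and $H^0(\OO_Y(1))=P_g$.

A general element of $P_g$ cuts out the $g$-nodal curve obtained from $\PP^1$ by identifying each of its roots $w$ with $w/\zeta$. On this curve $\OO(1)$ has degree $2g-2$ and $g$ sections, so it is the canonical bundle. The map $\varpi$ descends to it and is unramified on the branches of the nodes. So it deforms to a smooth cover of degree $k$. Semicontinuity and restriction to the hyperplane section give $\beta_{p,p+1}(C)\leq\dim K_{p,1}(Y)$, where $K_{p,1}$ denotes Koszul cohomology.

A quadric vanishes on $Y$ if and only if the corresponding symmetric polynomial in $w_0,w_1$ vanishes for $w_0=w_1$ and for $w_0=\zeta w_1$. A Koszul cycle in $P_g\otimes\bw^pP_g$, viewed as a polynomial in $w_0,\dots,w_p$, is therefore divisible by $\prod_{a<b}(w_a-w_b)$. Let $\phi_0$ be the quotient, and let $\phi_a$ arise from it by exchanging $w_0$ and $w_a$. With $V=P_{g-p}$ we get
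\begin{equation}\label{model}
K_{p,1}(Y)=\{\phi_0\in V\otimes\Sym^pV\mid\phi_0=\phi_1\text{ for }w_0=\zeta w_1\}/\Sym^{p+1}V.
\end{equation}

Let $3p\geq2g$. We show by induction on $i$ that $\phi_0=\phi_1$ for $w_0=\zeta^iw_1$. After this substitution $\phi_0-\phi_1$ has degree less than $2(g-p)\leq p$ in $w_1$. It vanishes for $w_1=0$. It also vanishes for $w_1=w_a/\zeta$, $2\leq a\leq p$, since there $\phi_0=\phi_a=\phi_1$. So it is zero. Thus all quadrics in the syzygy contain the spans of the fibres of $\varpi$ on the rational normal curve in $\PP^g$. These sweep out a scroll of degree $f$, and $\dim K_{p,1}(Y)\leq p\binom f{p+1}$.

Now let $g=2k+1$ and $p=k$, so that $V=P_{k+1}$. Let $\mathscr R$ be the tautological subbundle on the Grassmannian $G(2,V)$ and put $\mathscr F=\Sym^{k-1}\mathscr R^*$. By \eqref{model}, $K_{k,1}(Y)$ is dual to the cokernel of the map
$$P_{2k}^*\otimes H^0(\mathscr F)\to H^0(\mathscr F(1))$$
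given by the section $\Psi_\zeta$ of $P_{2k}\otimes\OO(1)$. By Bott's theorem $\mathscr F(1-l)$ has no cohomology for $2\leq l\leq2k+1$, and no higher cohomology for $l=0,1$. So the cokernel is $\mathbb H^0$ of the Koszul complex of $\Psi_\zeta$, tensored with $\mathscr F(1)$.

The section vanishes on the curve $Z\cong\PP^1$ of planes $\langle x,z^kx\rangle$ with $x\in P_1$. The image of its derivative at such a point is $\Psi_\zeta(x,P_{2k+1})$, which has dimension $2k-1$. So the zero scheme is reduced. The formula
$$\Psi_\zeta(z-w,z^l)=(\zeta^l-\zeta)z^l-w(\zeta^l-1)z^{l-1}$$
shows that the spaces $P_{2k}/\Psi_\zeta(x,P_{2k+1})$ form the bundle $\OO_{\PP^1}(k-2)^2$. As $Z$ is a conic, the homology sheaves of the Koszul complex are the exterior powers of $\OO_{\PP^1}(-k)^2$. Finally $\mathscr F(1)|_Z=\OO_{\PP^1}(k+1)^k$. Hence
$$\dim K_{k,1}(Y)\leq k\,h^0(\OO_{\PP^1}(k+1))+2k\,h^1(\OO_{\PP^1}(1))=k(k+2)=\beta_{k,k+1}(X).\qedhere$$
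\end{proof}

\begin{remark}
In genus $2k+3$ the proof of Proposition \ref{lower} gives $e_n(C)\geq(k-4)(k-7)/2$. So $8$-gonal curves of genus $19$ have extra middle syzygies as well. For $k=6,7,8$ and large genus $\chi(\cW_{n,1})$ is negative, and we do not know whether $e_n(C)$ vanishes.
\end{remark}

\end{document}
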